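\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}

\title{Edge-disjoint hamiltonian Berge cycles\\ in uniform hypergraphs of given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostochka, Luo and McCourt found the minimum degree that forces one hamiltonian Berge cycle in an $n$-vertex $r$-uniform hypergraph. For $n$ larger than an absolute constant, all $3\le r<n$ and all feasible $k$, we find the exact minimum degree that forces $k$ edge-disjoint hamiltonian Berge cycles. In particular, for fixed $r$ their condition already guarantees about $n/(2r)$ such cycles if $n$ is odd and about $n/(4r)$ if $n$ is even.
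\end{abstract}

\section{Introduction and Results}

\subsection{Terminology and known results}

An {\em $r$-graph} $H=(V,E)$ consists of a set $V$ of vertices and a set $E$ of $r$-subsets of $V$, called edges. The {\em degree} of a vertex counts the edges through it, and $\delta(H)$ is the smallest degree. A {\em hamiltonian Berge cycle} is a cyclic ordering $v_1,\dots,v_n$ of $V$ together with distinct edges $e_1,\dots,e_n$ such that $v_i,v_{i+1}\in e_i$ for all $i$. Throughout the paper,
\[n=|V|,\qquad t=\lfloor (n-1)/2\rfloor,\qquad D=\binom{t}{r-1}.\]

Dirac~\cite{D} showed that minimum degree $n/2$ makes a graph hamiltonian. Nash-Williams~\cite{NW} discovered that the same condition gives linearly many edge-disjoint hamiltonian cycles. For large $n$, the number guaranteed by a given minimum degree was determined by K\"uhn, Lapinskas and Osthus~\cite{KLO} and by Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT}.

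The study of degree conditions for Berge cycles goes back to Bermond, Germa, Heydemann and Sotteau~\cite{BGHS}. The sharp analogue of Dirac's theorem is the following.

\begin{thm}[Kostochka, Luo and McCourt~\cite{KLM}]\label{klm}
Let $3\le r<n$. An $n$-vertex $r$-graph $H$ has a hamiltonian Berge cycle if $r\le t$ and $\delta(H)\ge D+1$, or if $r\ge n/2$ and $\delta(H)\ge r$.
\end{thm}

There are now versions of Theorem~\ref{klm} for degree sequences~\cite{S}, hamiltonian-connectedness~\cite{KLM2}, pancyclicity~\cite{BHLL,BLL,Sh} and transversal cycles~\cite{CJW}, as well as a related stability theorem~\cite{WGZ}. These do not address edge-disjoint hamiltonian cycles. The closest packing result we know of concerns complete hypergraphs. Together with earlier work of Bermond and of Verrall for $r=3$, it proves a conjecture from~\cite{BGHS} for $n\ge30$.

\begin{thm}[K\"uhn and Osthus~\cite{KOB}]\label{complete}
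If $4\le r<n$, $n\ge30$ and $n$ divides $\binom nr$, then the complete $r$-graph on $n$ vertices decomposes into hamiltonian Berge cycles.
\end{thm}

\subsection{Our results}

We solve the packing problem for every uniformity and every minimum degree when $n$ is large.

\begin{thm}\label{main}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$, $3\le r<n$ and integers $\delta\ge D$. Every $n$-vertex $r$-graph $H$ with $\delta(H)\ge\delta$ has at least
\begin{equation}\label{kdef}
\min\left\{\left\lfloor\frac{\delta}{r}\right\rfloor,\ \left\lfloor\frac1{n-2t}\left\lceil\frac{(n-t)(\delta-D)}{r}\right\rceil\right\rfloor\right\}
\end{equation}
edge-disjoint hamiltonian Berge cycles.
\end{thm}

Two constructions show that~\eqref{kdef} is exact for every $D\le\delta\le\binom{n-1}{r-1}$. Both use the fact that there are $r$-graphs with any feasible number of edges whose degrees differ by at most one~\cite{Ba}.

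\medskip
{\bf Construction 1.} Take such an $r$-graph with $\lceil n\delta/r\rceil$ edges. Its minimum degree is at least $\delta$, and it has fewer than $n(\lfloor\delta/r\rfloor+1)$ edges.

\medskip
{\bf Construction 2.} Suppose the second term in~\eqref{kdef} is smaller than the first. Then $\delta-D<2D/t$. Let $V=X\cup Y$ with $|X|=t$ and $|Y|=n-t$. Take all $r$-sets with at most one vertex in $Y$; this is an extremal example from~\cite{KLM}. Add $\lceil(n-t)(\delta-D)/r\rceil$ edges inside $Y$ that cover each vertex of $Y$ at least $\delta-D$ times. Vertices of $X$ have degree at least $rD$, so the minimum degree is at least $\delta$. Every hamiltonian Berge cycle uses at least $|Y|-|X|=n-2t$ of the added edges.

\begin{cor}\label{threshold}
For $n\ge n_0$, $3\le r<n$ and $1\le k\le\binom nr/n$, the least minimum degree that forces $k$ edge-disjoint hamiltonian Berge cycles in an $n$-vertex $r$-graph is
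\[\max\left\{kr,\ \binom t{r-1}+1+\left\lfloor\frac{r((n-2t)k-1)}{n-t}\right\rfloor\right\}.\]
\end{cor}

For large $n$, Theorems~\ref{klm} and~\ref{complete} are the two ends of this range of $k$. Theorem~\ref{main} also strengthens the conclusion of Theorem~\ref{klm} under the same hypothesis. For example, if $n$ is odd and $r<t$, then $\delta(H)\ge D+1$ gives $\lceil(n+1)/(2r)\rceil$ edge-disjoint hamiltonian Berge cycles. We do not know whether the assumption $n\ge n_0$ can be dropped.

\subsection{Outline of the proof}

As in~\cite{KOB}, we look for hamiltonian cycles of the complete graph on $V$ whose pairs can be matched to distinct edges of $H$. As in~\cite{KLO,CKLOT}, we distinguish an expanding case and two extremal cases. These are defined in Section~\ref{setup}.

Section~\ref{expanding} treats the expanding case. If $\delta/r$ is large, we shrink edges to pairs so as to obtain a regular multigraph, and decompose it by a theorem of K\"uhn and Osthus. If $\delta/r$ is small, the edges are very large, and we split $H$ at random into hamiltonian parts.

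Section~\ref{tools} has lemmas for the extremal cases, which are treated in Sections~\ref{indep} and~\ref{disc}. There we first build small linear forests that cover the atypical vertices, in the spirit of the exceptional systems of~\cite{CKLOT}. We then complete the forests to cycles at random and check Hall's condition.

\section{Setup of the proof and general lemmas}\label{setup}

Suppose Theorem~\ref{main} fails. Then there is a sequence of counterexamples $H$ with $n\to\infty$. Let $k$ be the number~\eqref{kdef}, and put
\[j=\delta-D,\qquad K=\lfloor\delta/r\rfloor.\]
By Theorem~\ref{klm}, $k\ge2$. In particular, $j\ge1$ and $\delta\ge t$.

Asymptotic notation refers to this sequence and is uniform over the vertices, edges and sets under discussion. We pass to subsequences without comment. Thus either $r$ is constant or $r\to\infty$; for constant $r$, ``$o(r)$ vertices'' means none. Likewise, either $K\ge n^2/100$ throughout ($K$ is {\em large}) or $K<n^2/100$ throughout ($K$ is {\em small}). If $r\le t-2$, then $D/r\ge t(t-1)/6$. So small $K$ implies $r\ge t-1$ and $Kn=O(\delta)$.

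We reserve the word {\em edge} for $H$, and call edges of graphs {\em pairs}. A collection of pairs, with repetitions allowed, is {\em realized} if its members are assigned to distinct edges containing them. We need $k$ hamiltonian cycles of the complete graph on $V$ that can be realized simultaneously. By Hall's theorem, a fractional assignment with load at most $1$ on each edge suffices.

\subsection{General lemmas}

\begin{lemma}\label{count}
(a) For each $\eta>0$ there is $C$ such that, if $i\in\{1,2\}$ and $|S|\le n/C$, then at most $C|S|K/n^i$ of the $(r-i)$-subsets of $V$ have at least $\eta r$ vertices in $S$.

(b) For each small $\beta>0$ there is $\kappa>0$ such that, if $|X|=x\le(1-\beta)t$, then at most $(x/t)^2D$ of the $(r-1)$-subsets of $V$ have fewer than $\kappa r$ vertices outside $X$.
\end{lemma}

\begin{proof}
(a) If $r>n/10$ and $C>10/\eta$, there are no such sets. Otherwise $\binom n{r-1}\le3^rD\le 2r3^rK$ and $\binom n{r-2}\le\frac{2r}n\binom n{r-1}$. With $q=\lceil\eta r\rceil$ and $C\ge24^{1/\eta}$, the number of sets is at most
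\[2^r(|S|/n)^q\binom n{r-i}\le(C|S|/n)^qK/n^{i-1}\le C|S|K/n^i.\]

(b) If $\kappa r\le1$, the number is $\binom x{r-1}\le(x/t)^2D$. Let $r>1/\kappa$ and $t'=\lfloor(1-\beta/2)t\rfloor$. For $q<\kappa r$ and small $\kappa$,
\[\binom x{r-1-q}\binom nq\le(x/t')^{r/2}(10/\beta)^{\kappa r}\binom{t'}{r-1-q}\binom{t-t'}q.\]
The sum over $q$ is at most $4(x/t)^2(1-\beta/3)^{r/2-2}(10/\beta)^{\kappa r}D$. This is at most $(x/t)^2D$ when $\kappa$ is small.
\end{proof}

We mostly use part (a) in the following form.
\begin{equation}\label{sparse}
\parbox{14cm}{\em If $|S|=o(n)$, then all but $o(K)$ edges through a given vertex, and all but $o(K/n)$ edges through a given pair, have only $o(r)$ further vertices in $S$.}
\end{equation}

In a digraph, $e(S,T)$ counts the arcs from $S$ to $T$; a graph is viewed as a symmetric digraph. An $N$-vertex digraph is a {\em robust $(\nu,\tau)$-outexpander} if, for every $S$ with $\tau N\le|S|\le(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ inneighbors in $S$.

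\begin{thm}[K\"uhn, Osthus and Treglown~\cite{KOT}; K\"uhn and Osthus~\cite{KO}]\label{robust}
For each $\alpha>0$ there is $\tau>0$ such that the following holds for each $0<\nu\le\tau$ and all large $N$. A robust $(\nu,\tau)$-outexpander on $N$ vertices with all in- and outdegrees at least $\alpha N$ has a hamiltonian cycle. If it is also regular, it decomposes into hamiltonian cycles.
\end{thm}

Call a sequence of digraphs {\em expanding} if, for some constant $c>0$, we have $e(S,T)\ge cN\min\{|S|,|T|\}-o(N^2)$ whenever $|S|+|T|\ge(1-c)N$. Such digraphs are robust $(\nu,\tau)$-outexpanders for every $\tau$ and suitable $\nu$. To see this, let $T$ be the set of vertices with fewer than $\nu N$ inneighbors in $S$.

\subsection{The three cases}

For each vertex $v$ fix a family $E_v$ of edges through $v$: all of them if $r$ is constant, and exactly $\delta$ of them if $r\to\infty$. Given a small $\eps>0$, take $\kappa$ from Lemma~\ref{count}(b) with $\beta=\eps/4$, and put $\theta=\eps\kappa/4$. Write $v\to u$ if $u\ne v$ lies in at least $\theta\delta r/n$ members of $E_v$. Let $G$ be the graph of pairs $uv$ with $v\to u$ or $u\to v$.

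At most $\eps\delta/4$ members of $E_v$ contain $\kappa r$ or more vertices $u\ne v$ with $v\not\to u$. So Lemma~\ref{count}(b) gives $\delta(G)\ge(1/2-\eps/4)n$.

\begin{lemma}\label{cases}
We may assume that (C1) holds, or that there is a partition $V=W_1\cup W_2$ with $\big||W_1|-|W_2|\big|\le1$ for which (C2) or (C3) holds.
\begin{enumerate}
\item[(C1)] For some fixed $\eps$, $e_G(S,T)\ge\eps n^2$ whenever $|S|,|T|\ge(1/2-\eps)n$.
\item[(C2)] For all but $o(n)$ vertices $v\in W_1$, all but $o(\delta)$ members of $E_v$ have $o(r)$ vertices in $W_1-v$.
\item[(C3)] For all but $o(n)$ vertices $v$, all but $o(\delta)$ members of $E_v$ have $o(r)$ vertices in the part not containing $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (C1) fails for every $\eps$, let $\eps\to0$ slowly. We obtain $S,T$ of size at least $(1/2-o(1))n$ with $e_G(S,T)=o(n^2)$. If $|S\cap T|=\Omega(n)$, then some vertex of $S\cap T$ has $o(n)$ neighbors in $S\cup T$, so $|S\cup T|\le(1/2+o(1))n$. Hence $S$ and $T$ are almost equal or almost complementary. This gives a partition with $e_G(W_1,W_1)=o(n^2)$ or $e_G(W_1,W_2)=o(n^2)$.

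Suppose $v$ has $o(n)$ neighbors in $W_i$. Apply~\eqref{sparse} to these neighbors. The non-neighbors of $v$ have at most $\theta\delta r=o(\delta r)$ incidences with $E_v$. So all but $o(\delta)$ members of $E_v$ have $o(r)$ vertices in $W_i-v$.
\end{proof}

\section{Proof of Theorem~\ref{main} in case (C1)}\label{expanding}

Here $\eps$ and $\theta$ are constants, and we find $K\ge k$ cycles. We have
\begin{equation}\label{exp}
e_G(S,T)\ge\tfrac{\eps}2\,n\min\{|S|,|T|\}\qquad\text{whenever }|S|+|T|\ge(1-\eps/4)n.
\end{equation}
This follows from the bound on $\delta(G)$ if the smaller set has at most $(1/2-\eps)n$ vertices, and from (C1) otherwise.

\subsection{The case of large $K$}

Choose constants $\theta\gg\beta\gg\kappa\gg c\gg\eta$, with $\kappa<1/r$ if $r$ is constant. Put $h=\lceil\kappa r\rceil\le r/3$. For disjoint $X,Y\subseteq V$ of sizes $x,y$, define
\[\mu(e)=\begin{cases}2&\text{if }|e\cap Y|>h,\\ 1&\text{if }1\le|e\cap Y|\le h\text{ and }|e\setminus X|>h,\\ 0&\text{otherwise.}\end{cases}\]

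\begin{lemma}\label{slack}
$\sum_e\mu(e)\ge2K(y-x)+cK\min\{x+y,n-y\}$.
\end{lemma}

\begin{proof}
{\bf Case 1:} $x>(1-\beta)t$. We may assume $y>x-\beta n$, since otherwise the right side is negative. Then the right side is at most $5\beta Kn$, and (C1) applies to $S=T=Y$. Therefore
\[\sum_{v\in Y}\sum_{e\in E_v}(|e\cap Y|-1)\ge\eps\theta\delta rn/2.\]
Edges with $|e\cap Y|\le h$ contribute at most $\kappa\delta rn$ in total, and any other edge contributes at most $r^2$. So at least $\eps\theta Kn/3$ edges have $\mu(e)=2$, which suffices.

{\bf Case 2:} $x\le(1-\beta)t$. By Lemma~\ref{count}(b), each $v\in Y$ lies in at most $(x/t)^2\delta$ edges with $\mu(e)=0$. Since $h\le r/3$, every edge with $\mu(e)>0$ satisfies
\[\frac{\mu(e)}{|e\cap Y|}\ge\frac2r\Big(1+\frac{\beta^2|e\setminus Y|}{2r}\Big).\]
Sum this over $v\in Y$ and such edges $e\ni v$. As $xy\le(1-\beta^2+o(1))t^2$, we get
\[\sum_e\mu(e)\ge\frac{2\delta}r\Big(y-x+\frac{\beta^2x}2\Big)+\frac{\beta^2}{r^2}\sum_e|e\cap Y||e\setminus Y|.\]
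By~\eqref{exp}, the last sum is at least $\frac12\eps\theta\delta r\min\{y,n-y\}$. The left side is nonnegative, so we may multiply the right side by $rK/\delta\le1$. The lemma follows.
\end{proof}

\begin{lemma}\label{multi}
There is a realized $2K$-regular multigraph on $V$ in which all multiplicities are $O(K/n)$, and all but $O(n)$ pairs of $G$ have multiplicity at least $\eta K/(2n)$.
\end{lemma}

\begin{proof}
{\bf Step 1: a fractional solution.} Consider weights $w(e,uv)\ge0$, for pairs $uv\subset e$, with total at most $1$ on each edge $e$. They define a weighted graph on $V$. Let $w_0$ spread weight $\eta K/n$ for each pair of $G$ evenly over the edges containing that pair. Its total on an edge is at most $\eta/\theta$, and its degrees are at most $\eta K$.

Let $\alpha>0$ be a small constant, and let $J$ be any graph on $V$ with maximum degree at most $\alpha n$. Call $(e,uv)$ {\em allowed} if $uv\notin J$, or if $u$ or $v$ has at least $h$ $J$-neighbors in $e$. A pair of $J$ is allowed in only $O(K/n)$ edges. This is trivial for constant $r$ and follows from Lemma~\ref{count}(a) otherwise.

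We claim that by adding allowed weights to $w_0$ we can make all degrees equal to $2K$. The attainable degree vectors form a compact convex set. So it suffices, for each $z\colon V\to\mathbb R$, to attain
\begin{equation}\label{sep}
\sum_vz(v)\deg(v)\ge2K\sum_vz(v).
\end{equation}
Order each edge $e$ by decreasing $z$. Let $v$ be its first vertex, and choose $u$ among the next $h$ so that $(e,uv)$ is allowed. If $z(u)+z(v)>0$, give $uv$ all the remaining weight of $e$.

For $s>0$ put $Y=\{z>s\}$, $X=\{z<-s\}$ and $z_s=1_Y-1_X$. Since $z=\int_0^\infty z_s\,ds$, it is enough to check~\eqref{sep} for each $z_s$. If $z(u)+z(v)>0$, then $z_s(u)+z_s(v)\ge\mu(e)$; otherwise $\mu(e)=0$. Hence
\[\sum_vz_s(v)\deg(v)\ge\sum_e\mu(e)-\sum_{e,\,uv\subset e}w_0(e,uv)\big(\mu(e)-z_s(u)-z_s(v)\big).\]
The subtracted sum is at most $2\eta K(n-y)$, and also at most $(\eta/\theta)\sum_e\mu(e)+\eta Kx$. So Lemma~\ref{slack} proves the claim.

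Apply the claim $n$ times, each time letting $J$ consist of the pairs whose total weight in the earlier solutions exceeds $2K/\alpha$. In the average of the $n$ solutions all degrees are $2K$, all pairs have weight $O(K/n)$, and pairs of $G$ have weight at least $\eta K/n$.

{\bf Step 2: rounding.} We use the method of Beck and Fiala~\cite{BF}. Add a slack variable to each edge, so that its variables sum to $1$. Keep these equations, and keep every degree and every pair weight that involves at least seven fractional variables. With $p>0$ fractional variables, there are at most $p/2+3p/7<p$ relevant equations. So we can move within their solution space until another variable becomes integral. Repeating this gives a realized multigraph $M_1$ whose degrees and multiplicities are within $6$ of those in Step~1.

{\bf Step 3: some $2K$-regular multigraph $M_2$ can be realized.} Let $I$ be the incidence graph of $H$, with a loop added at each node $e\in E$. Realized multigraphs correspond to subgraphs of $I$ with degree $2$ at each $e$, where the loop marks an unused edge. Put $f=2K$ on $V$ and $f=2$ on $E$. By Tutte's theorem~\cite{T}, an $f$-factor exists if, for all disjoint sets $S,T$ of nodes,
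\[f(S)-f(T)+\sum_{a\in T}d_{I-S}(a)\]
is at least the number of {\em odd} components of $I-S-T$, meaning those $C$ with $f(C)+e(C,T)$ odd.

Let $X=S\cap V$ and $Y=T\cap V$. The displayed quantity is $2K(x-y)+\sum_eg(e)$, where $g(e)=2$ for $e\in S$, $g(e)=|e\setminus X|+|e\cap Y|$ for $e\in T$, and $g(e)=|e\cap Y|$ otherwise. Always $g(e)\ge\mu(e)$. If $\{e\}$ is an odd component, then $e\subseteq X\cup Y$ and $|e\cap Y|$ is odd, so $g(e)\ge\mu(e)+1$. There are at most $n-x-y$ other components. Since $cK\ge n$, Lemma~\ref{slack} gives Tutte's condition unless $x=y=0$. In that case each odd component is adjacent to $T$, and $g(e)=r$ for $e\in T$, so the condition again holds.

{\bf Step 4: correcting the degrees.} View $M_1$ and $M_2$ as subgraphs of $I$. Color $M_1-M_2$ red and $M_2-M_1$ blue. The colored graph splits into closed alternating trails and at most $3n$ other alternating trails with ends in $V$. Exchanging along the latter makes $M_1$ $2K$-regular.

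Before exchanging, shorten these trails: if one leaves a vertex of $V$ twice in the same color, delete the part in between. Each trail now visits each vertex at most three times. So the exchange alters $O(n)$ incidences at each vertex and reassigns $O(n^2)$ edges in all. As $n=O(K/n)$, the resulting multigraph is as required.
\end{proof}

It remains to decompose this multigraph into hamiltonian cycles. Orient parallel pairs two at a time in opposite directions, and give the rest an Eulerian orientation. The result is a $K$-regular multidigraph.

By integrality of flows, a $d$-regular multidigraph splits into a $\lfloor d/2\rfloor$-regular and a $\lceil d/2\rceil$-regular part, with each multiplicity within $1$ of its proportional share. Repeat this until all parts have degree between $Ln$ and $2Ln$, where $L=\lceil20/\eta\rceil$. The accumulated error in a multiplicity is at most $\sum_{i\ge0}(2/3)^i=3$. So each part contains all but $O(n)$ arcs of $G$ and has multiplicities at most $q/2$, for a constant integer $q$.

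Fix a part, of degree $d$. Independently for each ordered pair, give its copies distinct random colors from $[q]$, and give the pair a random label from $[q]$. With high probability all in- and outdegrees in each color are $d/q+O(n^{2/3})$. For $i=1,\dots,q-1$ in turn, we make color $i$ exactly $\lfloor d/q\rfloor$-regular by swapping colors $i$ and $i+1$ on some pairs with label $i$.

This is a flow problem on the bipartite graph with two copies of $V$ as sides and the arcs of the part between them. Adding an arc to color $i$ and removing one send flow in opposite directions. The demands are $O(n^{2/3})$ and sum to zero. A cut whose smaller side has $m$ nodes is crossed by $\Omega(mn)$ ordered pairs. For $m$ below a small multiple of $n$ this follows from the degrees, and for larger $m$ from~\eqref{exp}. Each ordered pair is usable in a prescribed direction with probability $\Omega(1)$. By Chernoff's inequality and a union bound, every such cut has capacity $\Omega(mn)$ in both directions. So the flow exists.

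Now every color, including the last, is a simple regular digraph of linear degree. Its arcs with label $q$ were never changed, so by~\eqref{exp} and Chernoff's inequality it is expanding. Theorem~\ref{robust} decomposes it into hamiltonian cycles.

\subsection{The case of small $K$}

Recall that $r\ge t-1$. Split $E$ at random into $K$ almost equal classes. With high probability each class has at least $n$ edges, has minimum degree at least $(1/2-o(1))n$, and covers every pair of $G$ at least $\theta n/5$ times. We show that each class is hamiltonian. Choose constants $\theta\gg\gamma\gg\rho$.

\medskip
{\bf Case 1:} The class has at most $(1+\gamma)n$ edges. Keep exactly $n$ of them. The incidence graph has minimum degree at least $(1/2-2\gamma)n$.

Suppose a vertex set $S$ and an edge set $T$, both of size at least $(1/2-4\gamma)n$, have fewer than $\gamma n^2$ incidences. Then $r$ and $|S|$ are $(1/2+O(\gamma))n$. The edges outside $T$ have at least $(1/4-O(\gamma))n^2$ incidences with $S$, hence $O(\gamma n^2)$ with $V\setminus S$. So $\sum_e|e\cap S||e\setminus S|=O(\gamma n^3)$, contradicting~\eqref{exp}.

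Together with the minimum degree, this gives at least $\gamma n\min\{|S|,|T|\}$ incidences whenever $|S|+|T|\ge(1-\gamma)n$. By Hall's theorem there is a bijection $v\mapsto e(v)$ with $v\in e(v)$. The digraph with arcs from each $v$ to $e(v)-v$ is expanding, and Theorem~\ref{robust} gives the required cycle.

\medskip
{\bf Case 2:} The class has more than $(1+\gamma)n$ edges. Reserve each edge with probability $\rho$, and reserve a random set $R$ of $\lceil n^{2/3}\rceil$ vertices. With high probability the unreserved edges number at least $n$, have minimum degree at least $(1/2-2\rho)n$, and cover every pair of $G$ at least $\theta n/6$ times.

A {\em system} is a partition of $V'=V\setminus R$ into directed paths and directed cycles, the cycles having length at least $\sqrt n$, with the arcs $vv^+$ realized by distinct unreserved edges $e(v)$. The other unreserved edges are {\em free}.

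\begin{claim}
A system with the most arcs has at most one path.
\end{claim}

\begin{proof}
Suppose not. We consider only systems with the most arcs. If possible, choose one in which a free edge $f$ contains the first vertex $u$ of a path. If this is impossible, then by reversal no free edge ever contains an end of a path, and we choose the system, a free edge $f$ and a first vertex $u$ arbitrarily. Call the last vertex of a path {\em far} if it is not among the first $\sqrt n$ vertices of the path starting at $u$. While $f$ is free and $u$ is a first vertex, all far vertices lie in $Y=V'\setminus f$.

Let $w$ be far; such a vertex exists since there are two paths. We may replace an arc $vv^+$ by $wv^+$ if $w\in e(v)$, or if a free edge contains $w$ and $v^+$. For all but $O(\sqrt n)$ such $v$, this {\em move} gives a system in which $v$ is far. Let $T(w)\subseteq Y$ be the set of these $v$.

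A free edge through $w$ contains no first vertex of another path. So, whether or not $w$ lies in a free edge, $|T(w)|\ge(1/2-O(\rho))n$. Thus $|T(w)|$, $|Y|$ and $r$ are all $(1/2+O(\rho))n$. The inclusion $T(w)\subseteq Y$ also gives the following, where $Y^+$ is the set of successors of $Y$ in the initial system.
\begin{equation}\label{far}
\parbox{14cm}{\em If $x$ is far after at most two moves, then all but $O(\sqrt n)$ used edges through $x$ have the form $e(v)$ with $v\in Y$, and the free edges through $x$ together cover $O(\sqrt n)$ vertices of $V'\setminus Y^+$.}
\end{equation}

We show that for $Y^*=Y$ or $Y^*=Y^+$, the edges $e(v)$ with $v\in Y$ have $O(\rho n^2)$ incidences outside $Y^*$. Suppose first that no $x\in T(w)$ lies in a free edge after the move that makes it far. By~\eqref{far}, those edges have at least $(1/4-O(\rho))n^2$ incidences with $Y$, and $Y^*=Y$ works. Otherwise some such $x$ lies in a free edge $g$. By~\eqref{far}, $g$ differs from $Y^+$ in $O(\rho n)$ vertices. For all but $O(\rho n)$ vertices $v\in Y$, a second move using $g$ makes $v$ far and $e(v)$ free. By~\eqref{far} again, $Y^*=Y^+$ works.

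In both cases each $x\in T(w)$ has only $O(\rho n/\theta)$ $G$-neighbors outside $Y^*$. This contradicts (C1).
\end{proof}

Opening the cycles, we partition $V'$ into at most $\sqrt n+1$ realized paths. With high probability every vertex has at least $|R|/3$ $G$-neighbors in $R$. Also, a random induced subgraph whose order tends to infinity has cut distance $o(1)$ from the whole graph with high probability~\cite{BCLSV}. So $G[R]$ is expanding, by~\eqref{exp}.

Add to $G[R]$ one node for each path, with arcs from the neighbors of its first vertex and to the neighbors of its last vertex. This digraph is still expanding, so it is hamiltonian by Theorem~\ref{robust}. We obtain a hamiltonian cycle on $V$ consisting of our paths and $O(n^{2/3})$ pairs of $G$. Each of these pairs lies in $\Omega(n)$ reserved edges, so they can be realized greedily. This finishes case (C1).

\section{Lemmas for cases (C2) and (C3)}\label{tools}

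Put $\lambda=0.9\,\delta(r-1)/t$, and note that $\lambda\ge\delta r/n$.

\begin{lemma}\label{link}
Let $|W|=N=(1/2+o(1))n$. Let $\mathcal L$ be a family of at least $(1-o(1))\delta$ edges through a vertex $v$, each with $o(r)$ vertices outside $W\cup\{v\}$. Then all but $o(n)$ vertices of $W$ lie in at least $\lambda$ members of $\mathcal L$.
\end{lemma}

\begin{proof}
Assume $v\notin W$. If $r$ is constant, then $\delta=(1+o(1))\binom N{r-1}$ and the sets $e-v$, $e\in\mathcal L$, include almost all $(r-1)$-subsets of $W$. The lemma follows.

Let $r\to\infty$. For $q=o(r)$ we have $\binom nq\binom N{r-1-q}\le e^{o(r)}\delta$. If $r=o(n)$, this holds because the left side is at most $\binom{r-1}q3^qN^{r-1}/(r-1)!$. If $r=\Omega(n)$, it follows from Stirling's formula and $\delta\ge\max\{D,1\}$.

Suppose $L\subseteq W$ consists of $\beta N$ vertices, each in fewer than $\lambda$ members, where $\beta=\Omega(1)$. By Markov's inequality, at least $\delta/25$ members have at most $0.95\beta r$ vertices in $L$. By the hypergeometric tail bound, there are only $e^{-\Omega(r)}e^{o(r)}\delta$ such sets, a contradiction.
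\end{proof}

\begin{lemma}\label{completion}
Take a complete graph on $(1/2+o(1))n$ vertices, or a complete bipartite graph with parts $X,Y$ of size $(1/2+o(1))n$. Obtain $\Gamma$ by deleting $o(n)$ pairs at each vertex. Let $F$ be a matching of $o(n)$ arbitrary pairs on $V(\Gamma)$. In the bipartite case assume that $|X|-e_F(X)=|Y|-e_F(Y)$, where $e_F(X)$ counts pairs inside $X$.

Then $\Gamma\cup F$ has a hamiltonian cycle containing $F$. A uniformly random such cycle contains any given $uv\in\Gamma\setminus F$ with probability at most $(2+o(1))/t$. In the non-bipartite case, this probability is at least $1/(2n)$ if $u,v\notin V(F)$.
\end{lemma}

\begin{proof}
Let $C\supseteq F$ be a hamiltonian cycle whose other pairs lie in the complete or complete bipartite graph. Let $uv\in C\setminus F$, and orient $C$ from $u$ to $v$. There are $(1-o(1))t$ arcs $xy$ of $C\setminus F$, disjoint from $uv$, with $ux,vy\in\Gamma$. Replacing $uv,xy$ by $ux,vy$ is a {\em switch}. Repeated switches remove all pairs outside $\Gamma\cup F$, which proves existence. A cycle without $uv$ arises from at most two switches at $uv$, which proves the upper bound.

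For the lower bound let $N=|V(\Gamma)|$, and take one of our cycles without $uv$. Replace $uu^+,vv^+$ by $uv,u^+v^+$, and then switch at $u^+v^+$, keeping $uv$. This can be done in at least $N/2$ ways, and each resulting cycle arises at most $N^2$ times. So the probability is at least $1/(2N+1)$.
\end{proof}

\begin{lemma}\label{requests}
Let $r\to\infty$, $|Z|=o(n)$, and fix $c>0$. For $z\in Z$ let $\mathcal E_z$ be a family of edges through $z$. A {\em request} consists of $z\in Z$ and a set $T$ met by at least $c\delta$ members of $\mathcal E_z$, and an {\em answer} is one such member. Suppose we are also given at most $n^2$ {\em protected} families, each of at least $\delta r/n$ edges.

Then any sequence of requests, at most $2k$ for each $z$, can be answered one at a time by distinct edges, using only an $o(1)$ fraction of each protected family.
\end{lemma}

\begin{proof}
If $K$ is small, there are $o(\delta)$ requests and we answer greedily. Let $K$ be large. By~\eqref{sparse} there is $1\le h=o(r)$ such that each vertex lies in $o(K)$ edges with more than $h$ vertices in $Z$. Independently give every other edge to at most one of its vertices in $Z$, each with probability $1/\sqrt{hr}$.

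An edge is given away with probability $o(1)$. We apply Chernoff's inequality to the protected families and to the at most $n2^n$ possible requests. With high probability each protected family loses an $o(1)$ fraction, and every request $(z,T)$ has $\Omega(\delta/\sqrt{hr})=\omega(K)$ answers among the edges given to $z$.
\end{proof}

\begin{lemma}\label{spread}
Let $r\to\infty$ and let $K$ be large. Suppose that each of $o(Kn)$ edges has at least $r/10$ designated vertices. Then we can choose $200$ designated vertices from each edge so that every vertex is chosen $o(K)$ times.
\end{lemma}

\begin{proof}
Let there be $\xi^2Kn$ edges, and let $S$ be the set of vertices in more than $\xi rK$ of them. Then $|S|\le\xi n=o(n)$. An edge with at least $r/20$ designated vertices outside $S$ spreads weight $200$ evenly over them. The loads are $O(\xi K)$, and integrality of flows turns the weights into choices. By~\eqref{sparse} each vertex lies in $o(K)$ of the other edges, so for them any choice works.
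\end{proof}

In the next two sections we build linear forests $F_1,\dots,F_k$ on $V$, realized simultaneously. A vertex is {\em fresh} for a forest if it does not yet lie in it.

\section{Proof of Theorem~\ref{main} in case (C2)}\label{indep}

Let $Y^\circ\subseteq W_1$ be the set of vertices with the property in (C2). Call an edge {\em inner} if it has at most $1+o(r)$ vertices in $W_1$, with the error term from (C2). Let $\Gamma$ consist of the pairs between $Y^\circ$ and $W_2$ that lie in at least $\lambda$ inner edges. By Lemma~\ref{link}, after deleting $o(n)$ vertices from $W_2$ we have a set $X^\circ$ such that $\Gamma$ misses $o(n)$ pairs between $X^\circ$ and $Y^\circ$ at each vertex. Put $Z=V\setminus(X^\circ\cup Y^\circ)$.

\begin{lemma}\label{forests2}
After moving $o(n)$ vertices from $Y^\circ$ to $Z$, there are a partition $V=X\cup Y$ with $X^\circ\subseteq X$ and $Y^\circ\subseteq Y$, and $k$ realized linear forests with $o(n)$ pairs each, such that:
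\begin{enumerate}
\item[(i)] in each forest $F$, all vertices of $Z$ have degree $2$, and $e_F(Y)-e_F(X)=|Y|-|X|$;
\item[(ii)] at each vertex of $X^\circ\cup Y^\circ$, all but $o(n)$ pairs of $\Gamma$ lie in at least $0.9\lambda$ unused inner edges.
\end{enumerate}
\end{lemma}

This lemma settles case (C2). Delete from $\Gamma$ the exceptional pairs in (ii). For each forest, remove the interior vertices of its paths and replace each path by a single pair. By (i), Lemma~\ref{completion} applies. Complete the forests to hamiltonian cycles independently.

With high probability, the new pairs from any $y\in Y^\circ$ to any $(r-1)$-set number at most $(2+o(1))K(r-1)/t$. For large $K$ this follows from Chernoff's inequality applied to each pair. For small $K$ it holds because there are at most $2k$ new pairs at $y$. Spread each new pair evenly over the unused inner edges containing it. The load on an edge is at most
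\[(1+o(r))\,\frac{(2+o(1))K(r-1)/t}{0.9\lambda}\le(1+o(r))\,\frac{2.5}r\le1.\]
So the cycles can be realized.

It remains to prove Lemma~\ref{forests2}. We write $s=|Y|-|X|$. The second term of~\eqref{kdef} enters through the next two claims.

\begin{claim}\label{exact}
If $|X|=t$, then we can realize $k$ groups of $s$ distinct pairs inside $Y$.
\end{claim}

\begin{proof}
Here $s=n-2t\le2$. Each vertex of $Y$ lies in at least $j$ edges with another vertex of $Y$. So there are at least $\lceil(n-t)j/r\rceil\ge ks$ such edges. Choose $ks$ of them, and a pair inside $Y$ from each.

If $s=2$, it suffices that no pair be chosen more than $k$ times. Suppose a pair $p$ is. The $t$ vertices of $Y\setminus p$ lie in at least $\lceil tj/r\rceil\ge k$ edges containing a pair inside $Y$ other than $p$. Use these edges to replace copies of $p$ until exactly $k$ copies remain.
\end{proof}

\begin{claim}\label{ineq}
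Let $|X|=x=t-i$ with $0\le i=o(n)$, and put $y=n-x$ and $c=\delta-\binom x{r-1}$. Then $\lceil yc/r\rceil\ge ks$. If $i\ge1$, then also $yc/r\ge Ks/4$.
\end{claim}

\begin{proof}
We have $s=n-2t+2i$ and $\binom x{r-1}\le\frac{x(x-1)}{t(t-1)}D\le(x/t)^2D$. So $yc\ge i\delta$, which gives the second assertion.

If $j\ge2D/t$, then $D\le t\delta/(n-t)$. As $xy\le t(n-t)$, we get $y\binom x{r-1}\le x\delta$, and so $yc\ge s\delta$. If $j<2D/t$, then
\[yc\ge yj+\frac{(t+1+i)\,i\,(2t-1-i)}{t(t-1)}D\ge(n-t)j+ij+\frac{2it}{t-1}D\ge(n-t)j+2i\delta.\]
In both cases the first assertion follows from~\eqref{kdef}.
\end{proof}

\subsection{The case of $r\to\infty$}

Fix a small constant $\alpha>0$. Call $u$ {\em flexible} if, for every set $Q$ of at most $\alpha n$ vertices, at least $\delta/3$ edges through $u$ meet $W_1\setminus(Q\cup\{u\})$. For each other vertex $u$ fix a set $Q_u$ violating this. By Lemma~\ref{count}(a), a non-flexible vertex lies in at least $\delta/3$ edges meeting $X^\circ\setminus U$, for any set $U$ of $o(n)$ vertices.

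Let $X$ consist of $X^\circ$ and the flexible vertices of $Z$, and let $Y=V\setminus X$. While $|X|<n/2$ and $Y$ has a flexible vertex, move that vertex to $X$ and to $Z$. Then $|s|=o(n)$, and if $s>0$ no vertex of $Y$ is flexible.

We first give each forest $|s|$ pairs inside the larger side. If $|X|=t$, we use Claim~\ref{exact}. It takes at most $2k=o(\delta)$ edges. At each vertex, only $O(kr/\lambda)=o(n)$ pairs lie in more than $\lambda/20$ of these.

Suppose $s<0$ or $|X|<t$. We claim that for every set $U$ of at most $2|s|$ vertices in the larger side, $\omega(K|s|)$ edges have two vertices in $X^\circ\setminus U$ or in $Y\setminus U$, respectively. For $s<0$ there are $\Omega(Kn)$ such inner edges, by~\eqref{sparse}.

Let $|X|=t-i$ with $i\ge1$, so $|U|\le8i$. At least $n/3$ vertices $y\in Y^\circ\setminus U$ lie in at most $i/2$ of the sets $Q_u$, $u\in U$. For such $y$, at least
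\[\delta\big(1-(1-i/(2t))^{r-1}\big)=\omega(i\delta/n)\]
edges through $y$ are not contained in $X\cup\{y\}\cup\{u\in U:y\in Q_u\}$. If $y$ is the only vertex of such an edge in $Y\setminus U$, then the edge contains some $u\in U$ with $y\notin Q_u$. Over all $y$, this happens at most $8i\delta/3$ times. So $\omega(i\delta/r)$ edges have two vertices in $Y\setminus U$, as claimed.

We can therefore choose $k$ realized matchings of size $|s|$ greedily. For small $K$ this uses $o(\delta)$ edges. For large $K$ we choose within a random subfamily of $E$ whose density tends to zero slowly. By Chernoff's inequality, it retains $K|s|$ suitable edges for every $U$. It contains only an $o(1)$ fraction of the inner edges through any pair of $\Gamma$. The same holds for the edges through a vertex that meet a given set, provided there are at least $\delta/3$ of them.

Finally, bring each $z\in Z$ to degree $2$ in every forest by joining it to fresh vertices of $Y^\circ$ if $z\in X$, and of $X^\circ$ if $z\in Y$. Lemma~\ref{requests} realizes these pairs while protecting the inner edges through each pair of $\Gamma$. Thus (i) and (ii) hold.

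\subsection{The case of constant $r$}

Now $\delta=\Theta(n^{r-1})$. Choose $\xi=o(1)$ so that $|Z|+1\le\xi^2n$ and each vertex of $Y^\circ$ lies in at most $\xi^2\delta$ non-inner edges. Put $\ell=\lceil\xi^{3/2}\delta\rceil$.

For $z\in Z$, sort the edges with $e\cap Z=\{z\}$ by whether they have $0$, $1$ or at least $2$ vertices in $Y^\circ$. Let $h_0(z),h_1(z),h_2(z)$ be the three counts; their sum is at least $\delta-\ell$. Our forests will have $O(\xi^2n)$ vertices each, so only $O(\xi^2\delta)$ edges through $z$ meet a given forest in another vertex. Hence, while $\ell$ edges of a sort are unused, one of them consists of $z$ and fresh vertices.

Put $k^*=k$ if $k=\Omega(K)$, and $k^*=\lfloor K/4\rfloor$ if $k=o(K)$. Let
\[X=X^\circ\cup\{z\in Z:h_1(z)\ge2k^*+\ell\},\qquad Y=V\setminus X.\]
We first build forests with $e_F(X)=0$ and $e_F(Y)\ge s$ in which the vertices of $Z$ have degree $2$. Each $z\in X\cap Z$ gets its neighbors in $Y^\circ$, using edges counted by $h_1(z)$.

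If $k=o(K)$ and $|X|=t$, start with the pairs from Claim~\ref{exact}. Then bring each $z\in Y\cap Z$ to degree $2$ using its most frequent sort of edges.

In all other cases we build $k^*$ forests and keep $k$ of them. Call $z\in Y\cap Z$ {\em central} if $h_1(z)+h_2(z)\ge\xi\delta$, and for such $z$ put $g(z)=(h_1(z)-\ell)^++(h_2(z)-\ell)^+$. Let $\mathcal M$ be the family of edges with at least two vertices in $Y$ and no central vertex. Each vertex of $Y$ lies in $O(\xi\delta)$ members of $\mathcal M$, and $|\mathcal M|=O(\xi^2\delta n)$.

Suppose $s>0$. Every vertex of $Y$ lies in at least $c=\delta-\binom{|X|}{r-1}$ edges with another vertex of $Y$, so $c=O(\xi^2\delta)$. Counting these edges at non-central vertices gives
\[r|\mathcal M|\ge|Y|c-\sum_{z\text{ central}}\big(c+(r-1)(h_1(z)+h_2(z)+\ell)\big)\ge|Y|c-r\sum_{z\text{ central}}g(z).\]
By Claim~\ref{ineq}, $|\mathcal M|+\sum g(z)\ge k^*s$. This also holds trivially when $s\le0$.

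Choose a pair inside $Y$ from each member of $\mathcal M$. These pairs have maximum degree $o(k^*)$, so they split into $k^*$ matchings whose sizes differ by at most one. For each central $z$ we add $g(z)$ more pairs inside $Y$, dealing them to the forests cyclically so that the sizes stay balanced. The first $\min\{g(z),2k^*\}$ of them join $z$ to $Y^\circ$, and the rest lie inside $Y^\circ$. We realize them greedily on fresh vertices, using first $(h_1(z)-\ell)^+<2k^*$ edges counted by $h_1(z)$, and then edges counted by $h_2(z)$. Now $e_F(Y)\ge s$ for each forest.

Bring each $z\in Y\cap Z$ to degree $2$ with edges counted by $h_0(z)$. There are enough, since $h_0(z)\ge\delta-g(z)-3\ell$ if $z$ is central and $h_0(z)\ge(1-o(1))\delta$ otherwise.

In both constructions, finish by adding $e_F(Y)-s=O(\xi^2n)$ disjoint pairs of fresh vertices of $X^\circ$ to each forest $F$. Take them greedily from inner edges, avoiding the $O(\xi n)$ vertices that already lie in $\xi\delta$ of the edges so taken. This gives (i). All other used inner edges meet $Z$, and a pair outside $Z$ lies in $o(\lambda)$ edges meeting $Z$. So (ii) holds, and Lemma~\ref{forests2} is proved.

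\section{Proof of Theorem~\ref{main} in case (C3)}\label{disc}

In this case the cycles may have to use every edge of $H$, so both sides must be counted exactly. For $S\subseteq V$ put $I(S)=\sum_{e\cap S\ne\emptyset}|e\setminus S|$.

\begin{lemma}\label{cuts}
(a) If $\emptyset\ne S\ne V$, then at least $2k$ edges meet both $S$ and $V\setminus S$, and at least $k(|S|+1)$ edges meet $S$.

(b) If $S,S'$ are disjoint, $|S|+|S'|=n-1$ and $|S|,|S'|\ge n/3$, then at least $k$ edges meet both.

(c) If $r$ is constant and $|S|=(1/2+o(1))n$, then $2k$ in (a) can be replaced by $(4-o(1))k$, and $k$ in (b) by $(1+1/r)k$. Moreover, $I(S)\ge(r+1)k$.
\end{lemma}

\begin{proof}
Note that $k\le\lceil(t+1)j/r\rceil$.

(a) Let $a$ be the size of the smaller side. If $a<r$, all edges through a vertex of that side cross. If $r\le a\le t$, the number of crossing edges is at least
\[\frac a{r-1}\Big(\delta-\binom{a-1}{r-1}\Big)\ge D+\frac{aj}{r-1}\ge\delta.\]
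In both cases $I(S)\ge\delta$. Otherwise $n=2a=2t+2$, and every vertex lies in at least $j$ crossing edges. Then at least $\lceil nj/r\rceil\ge2k$ edges cross, and $I(S)\ge(t+1)j$. Finally, at least $(\delta|S|+I(S))/r$ edges meet $S$.

(b) Let $a=|S|\le t$. If $r>t+1$, all edges meeting $S$ also meet $S'$. Otherwise at least $a(\delta-\binom a{r-1})/(r-1)$ edges meet both. This equals $tj/(r-1)\ge(t+1)j/r$ if $a=t$, and is at least $a\delta/t\ge2k$ if $a<t$.

(c) Insert $rk\le\delta$ and $rk\le(1+o(1))tj/(n-2t)$ into the bounds just obtained.
\end{proof}

\subsection{Completing the forests}

Consider a partition $V=A\cup B\cup Z$ with $|A|,|B|=(1/2+o(1))n$. An edge is {\em inner for $A$} if it has $o(r)$ vertices outside $A$, and likewise for $B$. The partition is {\em standard} if, for each $v\in A\cup B$, all but $o(\delta)$ members of $E_v$ are inner for the side of $v$. By (C3) and~\eqref{sparse}, a standard partition exists. It stays standard, with larger error terms, if $o(n)$ more vertices are moved to $Z$.

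\begin{lemma}\label{finish}
Let $(A,B,Z)$ be standard, and let $F_1,\dots,F_k$ be realized linear forests with $o(n)$ pairs each. Suppose that:
\begin{enumerate}
\item[(i)] in each forest all vertices of $Z$ have degree $2$, and a positive even number of paths have one end in $A$ and one in $B$;
\item[(ii)] each $v\in A\cup B$ lies in at least $(1-o(1))\delta$ unused edges that are inner for its side.
\end{enumerate}
If $k>K/2$, suppose also that:
\begin{enumerate}
\item[(iii)] there are disjoint families $\mathcal P_A,\mathcal P_B$ of unused edges such that $\mathcal P_A$ contains all unused edges inner for $A$, each of its members has at least two vertices in $A$ (at least $r/10$ if $r\to\infty$), and
$2|\mathcal P_A|\ge\sum_i\sum_{v\in A}(2-d_{F_i}(v))$; and likewise for $B$;
\item[(iv)] if $K$ is large, each vertex of $A\cup B$ lies in at most $k/4$ forests.
\end{enumerate}
Then $H$ has $k$ edge-disjoint hamiltonian Berge cycles.
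\end{lemma}

\begin{proof}
We describe the argument for $A$; the side $B$ is treated in the same way. Put $N=|A|$. Let $\Gamma$ be the graph of pairs in $A$ that lie in at least $\lambda$ unused edges inner for $A$. By Lemma~\ref{link}, $\delta(\Gamma)\ge N-o(n)$. Let $P$ be the family of unused edges inner for $A$ that contain a pair of $\Gamma$. By~\eqref{sparse}, each vertex of $A$ lies in $o(K)$ unused edges that are inner for $A$ but not in $P$. Hence $|P|\ge(1-o(1))KN$.

The cycles need $p=\frac12\sum_i\sum_{v\in A}(2-d_{F_i}(v))\le kN$ more pairs inside $A$. We first arrange that $p\le|P|$. If $p>|P|$, then $k>K/2$. Take $p-|P|=o(Kn)$ members of $\mathcal P_A\setminus P$. From each of them add a pair inside $A$ to the smallest forest disjoint from that pair. For small $K$, every forest leaves such a pair available. For large $K$, choose the pairs beforehand with maximum degree $o(K)$, and use (iv). Such a choice exists by Lemma~\ref{spread} if $r\to\infty$, and every choice works if $r$ is constant. The forests still have $o(n)$ pairs, and (iv) holds with $k/3$ in place of $k/4$.

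Now complete the forests independently. In each forest remove the interior vertices and replace each path by a pair. Join the $A$-ends of the pairs between $A$ and $B$, two at a time, by auxiliary pairs, and apply Lemma~\ref{completion} in $A$. Deleting the auxiliary pairs leaves paths with both ends in $B$. Replace these by pairs and apply Lemma~\ref{completion} in $B$. This gives a hamiltonian cycle on $V$.

Let $M$ be the multigraph of the $p$ new pairs inside $A$. We check Hall's condition for realizing $M$ by $P$.

If $K$ is small, each pair of $\Gamma$ lies in at least $\lambda=\Omega(Kn)$ members of $P$. Each member of $P$ misses $o(n)$ vertices of $A$, so it contains all but $o(Kn)$ pairs of $M$. Since $p\le|P|$, Hall's condition holds.

Let $K$ be large. By Chernoff's inequality we may assume that all multiplicities in $M$ are at most $(2+o(1))K/N$. If $k>K/2$, we may also assume that all pairs of $\Gamma$ have multiplicity at least $K/(20n)$.

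Let $v\in A$, $S\subseteq N_\Gamma(v)$ and $x=|S|/N$. We claim that the number of members of $P$ through $v$ that meet $S$ is at least
\begin{equation}\label{star}
\big(x+\tfrac12x(1-x)-o(x)\big)\delta.
\end{equation}
If $x$ is below a small constant, Lemma~\ref{count}(a) with $\eta=1/10$ gives at least $0.9\lambda|S|/\lceil r/10\rceil\ge1.5x\delta$ members. Otherwise Lemma~\ref{count}(b), applied to $A\setminus S$, gives at least $(2x-x^2-o(1))\delta$.

For $T\subseteq\Gamma$, let $P(T)$ be the set of members of $P$ containing a pair of $T$, and let $M(T)$ be the total multiplicity of $T$. Put $x_v=d_T(v)/N$ and $\rho=\sum_vx_v/N$. Summing $x_u+x_v\le1+x_ux_v$ over $T$ gives $\sum x_v^2\le\frac12(1+\rho)\sum x_v$, a form of de Caen's inequality~\cite{dC}. With~\eqref{star}, we obtain
\[|P(T)|\ge\Big(1+\frac{1-\rho}4-o(1)\Big)K\sum_vx_v,\qquad M(T)\le(1+o(1))K\sum_vx_v.\]
So $|P(T)|<M(T)$ is possible only if $\rho=1-o(1)$ and $k>K/2$.

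In that case, order $A$ so that each vertex has $o(n)$ later non-neighbors in $T$. For $e\in P\setminus P(T)$, let $v$ be the first vertex of $e\cap A$ with a $\Gamma$-neighbor $u\in e$, and charge $e$ to $uv\in\Gamma\setminus T$. Every other vertex of $e\cap A$ is a non-neighbor of $v$ in $\Gamma$ or a later non-neighbor of $v$ in $T$. By~\eqref{sparse}, each pair is charged $o(K/n)$ times. Therefore $|P\setminus P(T)|\le M(\Gamma\setminus T)$, and $|P(T)|\ge p-M(\Gamma\setminus T)=M(T)$.
\end{proof}

Two observations will help in building the forests. The first we call {\em dealing}. Suppose that objects have multiplicities $c_1,c_2,\ldots\le k$, with even sum at least $2k$. Lower multiplicities by $2$ until the sum is $2k$ or all are at most $1$. Then distribute the copies cyclically among the $k$ forests, one at a time in the first case and two at a time in the second. Each forest gets a positive even number of distinct objects, and these numbers differ by at most $2$.

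For the second, let $V=A'\cup B'$ be a partition with $A\subseteq A'$ and $B\subseteq B'$, and give every edge {\em type} $A$ or $B$. A {\em flag} $(v,e)$ consists of an edge $e$ and a vertex $v\in e$ on the side opposite to the type of $e$. In a set of flags the edges are always required to be distinct. Let $U_A$ be the largest size of a set of flags with edges of type $A$ and at most $k$ flags at each vertex, and define $U_B$ likewise. By K\"onig's theorem,
\begin{equation}\label{konig}
U_B=\min_{Q\subseteq A'}\big(k|Q|+|\{e\text{ of type }B:e\cap(A'\setminus Q)\ne\emptyset\}|\big),
\end{equation}
and similarly for $U_A$. Adding the two formulas and using Lemma~\ref{cuts}(a,b), we get
\begin{equation}\label{twok}
U_A+U_B\ge2k.
\end{equation}

\subsection{The case of $r\to\infty$}

Start with a standard partition with $A\subseteq W_1$ and $B\subseteq W_2$. Put $z\in Z$ into $A'$ if at least half of the members of $E_z$ have at least $r/2$ vertices in $W_1$, and into $B'$ otherwise. An edge is {\em $A$-heavy} if it has more than $4r/5$ vertices in $A'$, {\em $B$-heavy} if it has more than $4r/5$ in $B'$, and {\em neutral} otherwise. Let $\mu(v)$ count the members of $E_v$ that are heavy for the side opposite to $v$. By~\eqref{sparse}, $\mu(v)\le(1/2+o(1))\delta$ for all $v$, and $\mu(v)=o(\delta)$ for $v\notin Z$.

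Give each heavy edge the corresponding type. If there are at least $\delta/10$ neutral edges, give a random tenth of them type $A$ and another random tenth type $B$. In either case we may assume that each vertex lies in at least $\delta/25$ edges of its own type.

Let $m_A$ be the final number of edges of type $A$, put $\sigma_A=m_A-k|A'|$, and define $\sigma_B$ likewise. Then $\sigma_A+\sigma_B\ge0$. Choose the remaining types to maximize $\min\{\sigma_A,\sigma_B\}$, and say $\sigma_A\le\sigma_B$. If $\sigma_A<0$, all remaining neutral edges have received type $A$. Counting members of $E_v$ over $v\in A'$ then gives $\sum_{v\in A'}(\delta-\mu(v))\le rm_A$, so
\begin{equation}\label{deficit}
-\sigma_A\le\frac k\delta\sum_{v\in A'}\mu(v)=o(kn).
\end{equation}
Inner edges give $m_A\ge(1-o(1))K|A'|$, so $\sigma_A<0$ also implies $k>K/2$.

\begin{claim}\label{flags}
There is a set of $o(kn)$ flags, $x_A$ with edges of type $A$ and $x_B$ with edges of type $B$, and $f(v)\le3k/2$ at each vertex $v$, such that $x_A+x_B$ is even and
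\[-2\sigma_B\le x_A-x_B\le2\sigma_A,\qquad\sum_v\min\{f(v),2k-f(v)\}\ge2k.\]
Moreover, each vertex keeps $\delta/100$ unflagged edges of its own type, and each $v\notin Z$ keeps $(1-o(1))\delta$ unflagged edges inner for its side.
\end{claim}

\begin{proof}
By~\eqref{konig} and Lemma~\ref{cuts}(a) applied to $A'\setminus Q$, we have $U_B+m_A\ge k(|A'|+1)$. (For $Q=A'$ use $m_A\ge k$.) So $U_B\ge k-\sigma_A$, and similarly $U_A\ge k-\sigma_B$. If $\sigma_A\ge-k$, then by~\eqref{twok} we can take exactly $2k$ flags, at most $k$ at each vertex, with $x_B\ge k-\sigma_A$ and $x_A\ge k-\sigma_B$.

Let $\sigma_A<-k$. We take $x_A=0$ and $x_B=-2\sigma_A$. Put weight $2k/\delta$ on each flag $(v,e)$ with $v\in A'$ and $e\in E_v$ a $B$-heavy edge. Each edge gets weight at most $2/5$, and each vertex at most $(1+o(1))k\le\lfloor3k/2\rfloor$. By~\eqref{deficit} and integrality of flows, there is a set of $-2\sigma_A$ flags at vertices of $A'$ with $f\le3k/2$.

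If $\sigma_A<-3k$, any such set satisfies the displayed conditions, since $\min\{f,2k-f\}\ge f/3$. Otherwise start with $k-\sigma_A$ flags with $f\le k$, and enlarge the set along augmenting paths. Each of the $-\sigma_A-k$ augmentations lowers $\sum\min\{f,2k-f\}$ by at most $1$, so this sum stays at least $2k$.

We have used $o(\delta)$ edges, which gives the last sentence of the claim, unless $K$ is large and $\sigma_A<-3k$. In that case let each edge independently choose at most one of its weighted flags, each with probability $3k/\delta$. An edge is flagged with probability at most $3/5$, and an inner edge with probability $o(1)$. With high probability the last sentence holds and each $v\in A'$ gets at least $2.5k\mu(v)/\delta-O(\log n)$ flags. As $n\log n=o(k)$, by~\eqref{deficit} we can keep exactly $-2\sigma_A$ of them with $f\le3k/2$.
\end{proof}

Move the $o(n)$ vertices with $f(v)\ge k/20$ to $Z$, without changing $A'$ and $B'$. Deal the vertices with multiplicities $\min\{f(v),2k-f(v)\}$, and suppose $v$ goes to $c(v)$ forests. In each of these $v$ will use a {\em single} flag. In $(f(v)-c(v))/2$ other forests it will use two flags, which we call a {\em double}. A flag $(v,e)$ is realized as a pair joining $v$ to a {\em partner} in $e$ on the opposite side. Within a forest, all resulting one-pair and two-pair paths must be disjoint.

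If $k\le K/2$, each forest has just two single flags, and partners can be chosen greedily. If $K$ is small, put each double into an admissible forest with the fewest flags. A vertex outside $Z$ can use most forests, so each forest gets $o(n)$ flags. Every flag has at least $r/5=\Omega(n)$ possible partners, so again we choose greedily.

Suppose $K$ is large and $k>K/2$. Then $k>n$, so each forest has exactly two single flags. Call an edge {\em junk} if it has at least $r/10$ vertices in $Z$. By~\eqref{sparse}, each vertex lies in $o(K)$ junk edges. In each flagged or junk edge designate the vertices on the side of its type, omitting those in $Z$ unless the edge is junk. Lemma~\ref{spread} selects $200$ candidates in each of these edges. Call $v$ {\em busy} if $c(v)\ge k/20$; at most $40$ vertices are busy. We proceed in three rounds.
\begin{enumerate}
\item Place the single flags and the doubles at busy vertices. Each forest gets at most $124$ vertices, so the partners can be chosen among the candidates.
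\item For each unflagged junk edge, place a pair of its non-busy candidates. Place the remaining doubles that involve a junk edge, with non-busy candidates as partners.
\item Place all other doubles, with candidates as partners.
\end{enumerate}
In rounds 2 and 3, each path goes to the smallest forest disjoint from it. In round 2 each of its vertices lies in at most $k/20+o(k)$ forests. In round 3 this holds for the partners, while the center $v$ lies in at most $(f(v)+c(v))/2+o(k)\le0.78k$ forests. So at least $k/10$ forests are always available, and all forests have $o(n)$ pairs.

In every case, we finally bring each $z\in Z$ to degree $2$ with fresh neighbors outside $Z$ on its own side, using edges of its own type. We avoid the $o(n)$ vertices that have already served $k/20$ times as such neighbors. By Claim~\ref{flags} and~\eqref{sparse}, these are valid requests in Lemma~\ref{requests}. We protect the families $E_v$.

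Conditions (i), (ii) and (iv) of Lemma~\ref{finish} now hold. For (iii), let $\mathcal P_A$ and $\mathcal P_B$ be the unused edges of the two types. Each has at least $r/10$ vertices in $A$ or $B$, respectively, since no junk edge remains. (For small $K$ there are no junk edges.) If the forests have $p$ pairs inside $A'$, then
\[2|\mathcal P_A|=2(m_A-x_A-p)\ge2k|A'|-x_A-x_B-2p=\sum_i\sum_{v\in A}(2-d_{F_i}(v)).\]
The same holds for $B$. So Lemma~\ref{finish} applies.

\subsection{The case of constant $r$}

Choose $\xi=o(1)$ with $\xi^2n\ge1$ so that at most $\xi^3\delta n$ edges meet both $W_1$ and $W_2$. Let $A$ be the set of vertices $v$ such that at most $\xi\delta$ edges through $v$ meet $W_2-v$. Define $B$ symmetrically, and let $Z$ be the rest. Then $A$ and $B$ differ from $W_1$ and $W_2$ in $O(\xi^2n)$ vertices. We repeatedly use the following fact.
\begin{equation}\label{block}
\parbox{14cm}{\em Only $O(\xi^2\delta)$ edges through a given vertex contain another vertex of a given set of size $O(\xi^2n)$.}
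\end{equation}
It shows that each vertex of $A\cup B$ lies in $O(\xi\delta)$ edges not contained in its side, so the partition is standard. It also shows that each $z\in Z$ lies in at least $\xi\delta/2$ edges with $e\cap Z=\{z\}$ that meet $A$, and likewise for $B$.

Suppose first that $k=o(K)$. Put each $z\in Z$ on a side met by at least $\delta/3$ of its edges, and give each edge the type of a side containing at least two of its vertices. By~\eqref{twok} we can give each forest two flags at distinct vertices. These can be realized as two disjoint crossing pairs. Bring each $z$ to degree $2$ greedily, with fresh neighbors outside $Z$ on its own side. Then Lemma~\ref{finish} applies.

From now on $k=\Omega(K)$. Call an edge {\em mixed} if it meets both $A$ and $B$. Let $\Phi$ be the least number of crossing edges in a partition $(A',B')$ of $V$ with $A\subseteq A'$ and $B\subseteq B'$. Then
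\[\Phi\ge(4-o(1))k,\qquad\Phi\ge\xi\delta|Z|/2,\qquad\Phi=O(\xi^2\delta n).\]
Sort the edges that have at most one vertex in $Z$, and are not inside $A$ or $B$, into {\em categories} according to $e\cap Z$ and $|e\cap A|$. Put $\ell=2\lceil\xi^{3/2}\delta\rceil$.

\medskip
{\bf Step 1: using up the rare edges.} An edge is {\em rare} if it has at least two vertices in $Z$, or if it meets $Z$ and its category has fewer than $\ell$ edges. If $|Z|\ge2$, fix $z_1,z_2\in Z$. From each rare edge choose a pair that meets $Z$ and differs from $z_1z_2$. These pairs have maximum degree $O(\ell)$. So they split into $k_0=O(\ell)$ matchings, each avoiding $A$ or avoiding $B$.

Extend each matching to a forest. Say it avoids $B$. Give each of $z_1,z_2$ a fresh neighbor in $B$, and bring all vertices of $Z$ to degree $2$ with fresh neighbors in $A$. If $Z=\{z_1\}$, replace the missing $z_2$ by a disjoint pair between $A$ and $B$; by Lemma~\ref{cuts}(b), some category has at least $k/(2r)$ mixed edges. By~\eqref{block}, all new pairs can be realized from categories of size at least $\xi\delta/(2r)$. Each of these $k_0$ forests has exactly two paths from $A$ to $B$. Put $k'=k-k_0$.

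\medskip
{\bf Step 2: a plan for the other forests.} In this step only the numbers of edges in each category matter; the actual edges are chosen in Step~3. Declare $\ell$ unused edges {\em spare} in each remaining category that meets $Z$. In each other category declare $\lceil\sqrt\xi\,\Phi\rceil$ edges spare, or all of them if there are fewer. The other unused edges in categories are {\em active}. Only $o(\Phi)$ edges are spare or were used in Step~1, and $\ell|Z|=o(\Phi)$.

A {\em plan} gives each active edge a {\em kind}, one of $AA$, $AB$, $BB$, $zA$ and $zB$, describing a pair that the edge contains. For each $z\in Z$, the numbers $p_A(z)$ and $p_B(z)$ of edges of kinds $zA$ and $zB$ must sum to $2k'$. Spare edges, and edges inside $A$ or $B$, get kind $AA$ or $BB$ when possible. This is impossible only if $r=3$ and the edge meets $A$, $B$ and $Z$; then its kind is $AB$.

Let $\tau_A$ be the total number of ends in $A$ of all these pairs and those of Step~1, minus $2k|A|$. Define $\tau_B$ likewise. Let
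\[L=|\{\text{active edges of kind }AB\}|+\sum_{z\in Z}\min\{p_A(z),p_B(z)\}.\]
Thus $L$ counts the available paths from $A$ to $B$. We have $\tau_A+\tau_B=2|E|-2kn\ge0$. Since $\ell$ is even, $\tau_A\equiv\tau_B\equiv L\pmod2$. Since $\sum_e|e\cap A|\ge rk|A|$,
\begin{equation}\label{tau}
\tau_A\ge\sum_{e\text{ active}}\Big(\text{number of ends of the pair of $e$ in $A$}-\frac{2|e\cap A|}r\Big)-o(\Phi).
\end{equation}

\begin{claim}\label{plan}
Some plan has $\tau_A,\tau_B\ge0$, with $L$ even and $L\ge2k'$.
\end{claim}

\begin{proof}
Let $a_z$, $b_z$ and $m_z$ count the active edges through $z$ that lie in $A\cup\{z\}$, lie in $B\cup\{z\}$, and are mixed. Their sum $d_z$ is at least $rk-O(\ell)$, and $a_z+m_z$ and $b_z+m_z$ are positive.

We define an initial plan. If $a_z,b_z<k'$, use all non-mixed edges through $z$ for pairs at $z$, and add mixed ones until $p_A(z)=p_B(z)=k'$. Otherwise, say $a_z\ge\max\{b_z,k'\}$. Take $p_B(z)=\min\{k',b_z+m_z\}$, using non-mixed edges first, and use only non-mixed edges for kind $zA$. All other mixed active edges get kind $AB$. The edges through $z$ contribute $d_z-k'$ to $L$ in the first case, and $m_z+\min\{a_z,b_z,k'\}$ in the second.

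{\em The initial plan has $L\ge2k'$.} Suppose not. A vertex $z$ with $a_z,b_z<k'$, or with $a_z,b_z\ge k'$, contributes at least $k'$. So there is at most one such vertex $z_0$. Put each $z\in Z$ into $A'$ if $a_z\ge b_z$, and into $B'$ otherwise. Then at most $L+O(\delta)$ active edges cross, so $\Phi=O(k)$.

If $z_0$ does not exist or has $a_{z_0},b_{z_0}<k'$, at most $L+k'+o(k)\le3k+o(k)$ edges cross. Otherwise at most $L-k'+o(k)\le k+o(k)$ edges meet both $A'-z_0$ and $B'-z_0$. Both conclusions contradict Lemma~\ref{cuts}(c).

{\em The initial plan has $\tau_A+L\ge2k'$.} In each of the cases above, the ends in $A$ supplied by the active edges through $z$, plus their contribution to $L$, total $2(a_z+m_z)-2(k'-b_z)^+$. For an active edge avoiding $Z$, the corresponding total is $2$. Put $S=A\cup\{z:b_z<k'\}$. For $z\in S$ the total is $2d_z-2k'\ge2(1-1/r)d_z-O(\ell)$. So~\eqref{tau} gives
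\[\tau_A+L\ge\frac2rI(S)-o(\Phi).\]
As $I(S)\ge\max\{\Phi,(r+1)k\}$, this is at least $2k$. By symmetry, $\tau_B+L\ge2k'$.

We now adjust the plan by the following {\em moves} on active edges, each permitted when the edges contain pairs of the new kinds:
\begin{enumerate}
\item[(1)] change a kind $AB$ to $AA$;
\item[(2)] change a kind $zB$ to $zA$;
\item[(3)] change a kind $zA$ to $AA$, and change another edge through $z$ from $BB$ to $zB$ or from $AB$ to $zA$.
\end{enumerate}
A move raises $\tau_A$ by $1$, lowers $\tau_B$ by $1$, and lowers $L$ by at most $1$.

Suppose $\tau_A<0$ initially; the case $\tau_B<0$ is symmetric. If we can make moves until $\tau_A=0$, we are done. Suppose we get stuck earlier. Then no mixed active edge has kind $BB$ or $zB$. An active edge avoiding $Z$ has $\min\{2,|e\cap A|\}$ ends in $A$, so it contributes at least $1/r$ to~\eqref{tau}.

Let $z\in Z$. If no edge of kind $zA$ has two vertices in $A$, every active edge through $z$ has $\min\{2,|e\cap A|\}$ ends in $A$. These edges then contribute at least $(a_z+m_z)/r$. Otherwise, as move (3) is impossible, no active edge through $z$ has kind $AB$ or $BB$. Their contribution is then at least
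\[2d_z-2k'-b_z-\frac2r\big((r-1)a_z+(r-2)m_z\big)\ge\frac{b_z+m_z}r-O(\ell).\]
Altogether $\tau_A\ge\Phi/r-o(\Phi)>0$, a contradiction.

Finally, suppose that initially $\tau_A,\tau_B\ge0$ and $L$ is odd. Then $\tau_A,\tau_B\ge1$ and $L\ge2k'+1$, so one move or its mirror image suffices. If $Z=\emptyset$, move (1) or its mirror image applies to any active edge. If $z\in Z$, then $p_A(z),p_B(z)>0$ and $d_z>2k'$. We use (2) or its mirror image if some edge of kind $zA$ or $zB$ is mixed, and (3) or its mirror image otherwise.
\end{proof}

{\bf Step 3: realizing the plan.} Deal to the remaining $k'$ forests each $z\in Z$ with multiplicity $\min\{p_A(z),p_B(z)\}$, and each active edge of kind $AB$ with multiplicity $1$. Since $L\le\Phi$, each forest gets $O(\Phi/k)$ objects. In a forest to which $z$ is dealt, it will have one neighbor on each side. In the other forests it will have both neighbors in $A$ or both in $B$, so as to match $p_A(z)$ and $p_B(z)$.

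We choose the pairs greedily on fresh vertices, each from an edge of the category prescribed by the plan. Begin with the categories that avoid $Z$. At this stage a forest meets only $O(\xi\delta\cdot\Phi/k)=O(\xi\Phi)$ of their edges, which is less than the number of spare ones. Then treat the categories that meet $Z$. Each forest has $O(\xi^2n)$ vertices, so by~\eqref{block} the $\ell$ spare edges suffice.

Give the edges left in each category the kinds that the plan still requires. Those of kind $AB$ occur only for $r=3$, in even number in each category. Take them two at a time from the same category. Their pairs are distinct, so they form either two disjoint pairs between $A$ and $B$, or a path with both ends on one side. Add them to the smallest forest disjoint from them. Most forests are available, because each vertex of $A\cup B$ lies in only $O(\xi\delta)=o(k)$ edges not contained in its side.

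The same bound gives condition (iv) of Lemma~\ref{finish}. Condition (i) holds by construction, and (ii) holds because no inner edge has been used. The unused edges of kinds $AA$ and $BB$ satisfy (iii), since $\tau_A,\tau_B\ge0$. So Lemma~\ref{finish} gives $k$ edge-disjoint hamiltonian Berge cycles. This finishes case (C3) and the proof of Theorem~\ref{main}. \qed

\end{document}
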